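\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\EM}{\mathcal{E}^{[\mathfrak{M}]}}
\newcommand{\AM}{\mathcal{A}^{[\mathfrak{M}]}}
\newcommand{\WM}{\WF_{[\mathfrak{M}]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
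\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Principal type operators with ultradifferentiable coefficients]{Hypoellipticity of operators of principal type\\ with ultradifferentiable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"urd\"os proved that an analytic differential operator of principal type is smooth hypoelliptic if and only if it is hypoelliptic in a given semiregular ultradifferentiable class. We remove the analyticity of the coefficients. Smooth hypoellipticity implies microlocal hypoellipticity in the class of the coefficients, provided this class is inverse closed, and this proviso is necessary. We prove the converse for all quasianalytic principal parts and, for arbitrary Gevrey coefficients, in every larger Gevrey class.
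\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the ultradifferentiable regularity of solutions of differential equations of principal type whose coefficients are not analytic. For analytic coefficients Treves \cite{T1} showed that smooth and analytic hypoellipticity are equivalent. F\"urd\"os \cite{F} added to this equivalence the hypoellipticity in any semiregular class, that is, any class given by a weight matrix which satisfies the usual conditions for stability under differentiation and strict inclusion of the analytic functions. His proof lets an analytic parametrix act on the class, so it is tied to analytic coefficients. It is natural to ask only that the coefficients belong to the class itself. Stated informally, our answer is the following.

\begin{MThm}
Let $\cU$ be a semiregular, inverse closed ultradifferentiable class and let $P$ be a differential operator of principal type with coefficients in $\cU$. If $P$ is smooth hypoelliptic, then $P$ is hypoelliptic, even microlocally, with respect to $\cU$. The converse holds if $\cU$ is quasianalytic, and more generally if the principal part has quasianalytic coefficients. For coefficients in the Gevrey class $\G^s$ the equivalence holds in every $\G^{s'}$, $s'>s$.
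\end{MThm}

The precise statement is Theorem \ref{Main}. Inverse closedness cannot be omitted, see Corollary \ref{Optimal}. When it fails, our theorem still applies to coefficients in a subclass of $\cU$ that contains the analytic functions. Hence it includes the theorem of \cite{F} for every semiregular class. No moderate growth condition is used, and Roumieu and Beurling classes are treated alike.

One case of the converse remains open. It concerns non-quasianalytic coefficients which have just the regularity of $\cU$, when Condition $(\mathbf P)$ of Nirenberg and Treves \cite{NT} fails only through sign changes of infinite order. There we obtain smooth hypoellipticity only on a dense open set.

We now describe the related literature. The inequality of M\'etivier \cite{Me} and its extension by Cordaro and F\"urd\"os \cite{CF} carry hypoellipticity of a solvable operator from one class to a larger one, but they need hypoellipticity in the smaller class as input. Microlocal elliptic regularity for coefficients in weight matrix classes is proved in \cite{FNRS}; in the Beurling case the coefficients there must in general be strictly more regular than the class. Propagation of Gevrey singularities was studied by Kajitani and Wakabayashi \cite{KW} for microhyperbolic operators, following Kashiwara and Kawai \cite{KK}, and by Lascar and Lerner \cite{LL} under Condition $(\mathbf P)$. The Gevrey case of our direct implication is close to those results.

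We work with exponential weights on the FBI transform, an idea of Sj\"ostrand \cite{Sj}; see also \cite{Ma} and, for Gevrey symbols, \cite{HLSZ}. In place of a symbolic calculus we evaluate the equation at a point where the weighted transform is largest. For the converse, the usual complex WKB solutions are not accurate enough, because complex stationary phase turns $\G^s$ into $\G^{2s-1}$, cf.\ \cite{HLSZ}. We therefore apply the same maximum principle to the adjoint and reach a contradiction by rescaling.

The results are stated in Section \ref{S2}. Section \ref{S3} describes the wavefront set by the FBI transform, and Section \ref{S4} contains the maximum principle. The direct implication is proved in Section \ref{S5} and the converse in Section \ref{S6}. The appendix recalls why smooth hypoellipticity implies Treves' Condition $(\mathbf Q)$.

\section{Statement of main results}\label{S2}
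A \emph{weight sequence} is a log-convex sequence $\bM=(M_k)$ with $M_0=1$ and $M_k^{1/k}\to\infty$. A \emph{weight matrix} $\fM$ is a family of weight sequences which is totally ordered pointwise. The symbol $[\fM]$ stands for $\{\fM\}$ (Roumieu case) or $(\fM)$ (Beurling case). The phrase ``for some/all $(\bM,\sigma)$'' means ``for some $\bM\in\fM$ and some $\sigma>0$'' in the Roumieu case, and ``for all $\bM\in\fM$ and all $\sigma>0$'' in the Beurling case. Constants $C$ following this phrase may depend on $(\bM,\sigma)$.

\begin{Def}
Let $\Omega\subseteq\R^n$ be open. A smooth function $f$ belongs to $\EM(\Omega)$ if on each compact set, for some/all $(\bM,\sigma)$,
\begin{equation}\label{class}
|D^\alpha f|\le C\sigma^{|\alpha|}M_{|\alpha|},\qquad\alpha\in\Z_+^n.
\end{equation}
The matrix is \emph{[semiregular]} if $\mu_k(\bM):=(M_k/k!)^{1/k}\to\infty$ for every $\bM\in\fM$, and an estimate $M_{k+1}\le C^{k+1}N_k$ holds for every $\bM$ with some $\bN\in\fM$ (Roumieu), respectively for every $\bN$ with some $\bM\in\fM$ (Beurling).
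\end{Def}

This covers the Denjoy--Carleman and Braun--Meise--Taylor classes of \cite{F}, see \cite{RS1}. From now on $\fM$ is [semiregular].

\begin{Def}
Put $\mu_k^\flat=\inf_{j\ge k}\mu_j(\bM)$ and $M_k^\flat=k!\,(\mu_k^\flat)^k$. We denote by $\AM(\Omega)$ the space of smooth functions $f$ such that $f$ and each of its derivatives satisfy \eqref{class} with $M^\flat$ in place of $M$.
\end{Def}

Since $\mu^\flat_k\to\infty$, we have $\CC^\omega\subseteq\AM\subseteq\EM$. By \cite[Theorems 5 and 6]{RS2}, $\EM$ is inverse closed if and only if $\mu_j(\bM)\le C\mu_k(\bN)$ for $j\le k$, with the same quantifiers on $\bM,\bN$ as above. Hence
\begin{equation}\label{AE}
\AM=\EM\quad\text{whenever $\EM$ is inverse closed.}
\end{equation}

A differential operator $P$ of order $m\ge1$ with principal symbol $p$ is of \emph{principal type} if $|p|+|d_\xi p|\ne0$ for $\xi\ne0$. It is \emph{$[\fM]$-hypoelliptic} if $u\in\D'(U)$ and $Pu\in\EM(U)$ imply $u\in\EM(U)$, for all open $U\subseteq\Omega$. Smooth hypoellipticity is defined in the same way. An algebra of smooth functions, containing the constants and closed under conjugation, is \emph{quasianalytic} if an element which is flat at a point vanishes near that point.

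\begin{Thm}\label{Main}
Let $P$ be of principal type with coefficients in $\AM(\Omega)$. Consider the following statements, where $U\subseteq\Omega$ is an arbitrary open set and $u\in\D'(U)$.
\begin{enumerate}
\item $P$ is smooth hypoelliptic.
\item $\WM Pu=\WM u$.
\item $P$ is $[\fM]$-hypoelliptic.
\item $Pu\in\EM(U)$ implies $u\in\CC^\infty(U)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, and $(4)$ implies $(1)$ on a dense open subset of $\Omega$. All four statements are equivalent if each point has a neighborhood in which one of the following holds:
\begin{enumerate}
\item[(a)] The coefficients of $p$ lie in a quasianalytic algebra.
\item[(b)] For no $x$ does $\{\xi\in\R^n:p(x,\xi)=0\}$ contain a piece of a hypersurface.
\item[(c)] The coefficients of $P$ are in $\G^s$, and $\G^{s'}\subseteq\EM$, for some $1<s<s'$.
\item[(d)] $P$ satisfies Condition $(\mathbf P)$.
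\end{enumerate}
\end{Thm}

Analytic operators satisfy (a). For coefficients in the class itself we obtain:

\begin{Cor}\label{Optimal}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\EM$ is inverse closed.
\item[(ii)] Every smooth hypoelliptic operator of principal type with coefficients in $\EM$ is $[\fM]$-hypoelliptic.
\end{enumerate}
If $\EM$ is inverse closed and quasianalytic, or if it is the Roumieu class of the matrix $\{(k!^s)_k:1<s<s_0\}$, $1<s_0\le\infty$, then an operator of principal type with coefficients in $\EM$ is smooth hypoelliptic if and only if it is $[\fM]$-hypoelliptic.
\end{Cor}

\begin{proof}
Assume (ii) and let $f\in\EM$ have no zeros. Solve $\Delta u=1/f$ locally. Then $f\Delta u=1$, so $u\in\EM$ and $1/f=\Delta u\in\EM$. The rest follows from \eqref{AE} and Theorem \ref{Main}.
\end{proof}

\begin{Cor}
Let $P$ be of principal type with coefficients in $\G^s$, $s>1$. If $P$ is smooth hypoelliptic, then it is $\G^{s'}$-hypoelliptic for all $s'\ge s$. If it is $\G^{s'}$-hypoelliptic for one $s'>s$, then it is smooth hypoelliptic.
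\end{Cor}

\section{The FBI transform in general ultradifferentiable classes}\label{S3}
Recall that $(x_0,\xi_0)\notin\WM u$ if there is a bounded sequence $u_k\in\mathcal E'$, equal to $u$ in a fixed neighborhood of $x_0$, such that $|\eta|^k|\hat u_k(\eta)|\le C\sigma^kM_k$ in a conic neighborhood of $\xi_0$, for some/all $(\bM,\sigma)$. By \cite[Proposition 5.4 and Theorem 5.11]{FNRS}, $\WM u$ projects onto the singular support with respect to $\EM$, is contained in the analytic wavefront set, is not enlarged by differential operators with coefficients in $\EM$, and is invariant under analytic changes of variables.

In what follows $u$ is a compactly supported distribution or a $2\pi$-periodic locally $L^2$ function. For $0<h\le1$ and $\rho=(x,\xi)\in\R^{2n}$ we set
\[
Tu(\rho)=(2\pi h)^{-n/2}\bigl\langle u(y),e^{(i(x-y)\xi-|x-y|^2/2)/h}\bigr\rangle,\qquad
\Phi_\rho u(\zeta)=T\bigl(e^{\zeta\cdot(y-x)}u\bigr)(\rho).
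\]
We have $T(e^{i\eta y})=e^{i\eta x-|\xi-h\eta|^2/2h}$. The function $\Phi_\rho u$ is entire in $\zeta=\zeta'+i\zeta''\in\mathbb C^n$. Put $\rho_\zeta=(x+h\zeta',\xi-h\zeta'')$. Completing the square gives
\begin{equation}\label{shift}
\Phi_\rho u(\zeta+\tilde\zeta)=E\,e^{h\zeta'\cdot\tilde\zeta}\,\Phi_{\rho_\zeta}u(\tilde\zeta),\qquad |E|=e^{h|\zeta'|^2/2},
\end{equation}
where $E$ does not depend on $u$ or $\tilde\zeta$. In particular $|\Phi_\rho u(\zeta)|=e^{h|\zeta'|^2/2}|Tu(\rho_\zeta)|$, and where $Tu\neq0$,
\begin{equation}\label{logder}
(\Phi_\rho u)'(0)=Tu\cdot h(\partial_x+i\partial_\xi)\log|Tu|.
\end{equation}
The next lemma is a variant of a well-known characterization, cf.\ \cite{Sj,FNRS}. We prove it because we need it for all semiregular matrices.

\begin{Lem}\label{FBI}
Let $u\in\mathcal E'(\R^n)$ and $|\xi_0|=1$. Then $(x_0,\xi_0)\notin\WM u$ if and only if $(x_0,\xi_0)$ has a neighborhood $\mathcal V$ such that, for some/all $(\bM,\sigma)$,
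\begin{equation}\label{decay}
\sup_{\mathcal V}|Tu|\le C(\sigma h)^kM_k,\qquad k\in\Z_+,\quad0<h\le1 .
\end{equation}
\end{Lem}

\begin{proof}
It suffices to have \eqref{decay} for small $h$. By semiregularity, a fixed negative power of $h$ on the right-hand side can be removed by shifting $k$. Also $e^{-c/h}\le k!(h/c)^k$ is bounded as in \eqref{decay}.

Let $(x_0,\xi_0)\notin\WM u$. Near this point $T(u-u_k)=O(e^{-c/h})$ uniformly in $k$. In
\[
Tu_k=(2\pi)^{-n}\int\hat u_k(\eta)e^{i\eta x-|\xi-h\eta|^2/2h}d\eta
\]
the region where $h\eta$ is close to $\xi_0$ contributes $O(h^{-n}(2\sigma h)^kM_k)$, and the rest contributes $O(e^{-c/h})$. This gives \eqref{decay}.

For the other direction we use Lebeau's formula (cf.\ \cite[Section 9.6]{H1}),
\[
u(x)=(2\pi)^{-n}\int\Bigl\langle u(y),e^{i(x-y)\eta-|\eta||x-y|^2/2}\bigl(1+\tfrac i2(x-y)\cdot\eta/|\eta|\bigr)\Bigr\rangle\,d\eta.
\]
With $h=1/|\eta|$ and $\xi=h\eta$ the integrand equals $\frac12(2\pi h)^{n/2}(1+h\xi\cdot D_x)Tu(x,\xi)$. The part $|\eta|\le1$ is entire. Let $\Gamma$ be a small conic neighborhood of $\xi_0$. Split the complement of $\Gamma$ into finitely many pieces, each contained in a proper closed convex cone which misses $\xi_0$. The integral over such a piece is the boundary value of a holomorphic function of slow growth from the dual wedge. So it is microlocally analytic at $(x_0,\xi_0)$ by \cite[Theorem 8.4.8]{H1}.

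Finally, $Tu$ is entire in $x$ and $|Tu(x+ix',\xi)|=e^{(|x'|^2/2-x'\xi)/h}|Tu(x,\xi-x')|$. Cauchy's inequalities with radius $\min(r_0,jh)$, where $j=|\beta|$ and $r_0$ is small, give
\[
|D_x^\beta Tu|\le C^j(j^j+h^{-j})\sup_{\mathcal V}|Tu|
\]
near $(x_0,\xi_0)$. Using \eqref{decay} with $k=n+2$ and $k=j+n+2$, we see that the integral over $\Gamma$ is of class $\EM$ near $x_0$.
\end{proof}

\section{A maximum principle}\label{S4}
We first make the coefficients periodic. This replaces the use of cutoff functions, which are not available in quasianalytic classes.

\begin{Lem}\label{periodic}
The class $\AM$ is stable under composition with analytic maps and multiplication by analytic functions. If $P$ has coefficients in $\AM$ near $x_0$, then the substitution $x_j=x_{0,j}+r\sin y_j$ ($r$ small), followed by multiplication with $\prod_j(\cos y_j)^{2m}$, yields an operator with $2\pi$-periodic coefficients in $\AM(\R^n)$.
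\end{Lem}

\begin{proof}
Let $f$ satisfy \eqref{class} with $M^\flat$. Since $\mu^\flat$ is nondecreasing, the Taylor polynomial of $f$ of degree $k$ is bounded by $2C$ on the complex polydisc of radius $(2n\sigma\mu_k^\flat)^{-1}$. For large $k$ we compose this polynomial with the analytic map, multiply it by the analytic function and apply Cauchy's inequalities. This bounds the derivatives of order $k$ of the new function by $C'k!(C''\sigma\mu_k^\flat)^k$, with $C''$ independent of $(\bM,\sigma)$. The same applies to the derivatives of $f$. The new coefficients are sums of products of trigonometric polynomials with the composed coefficients.
\end{proof}

The lemma applies in particular to $\G^s$. For the rest of this section $P=\sum_{|\alpha|\le m}D^\alpha c_\alpha$ has periodic coefficients in $\AM$. We write the formal adjoint $P^*$ in the same form, and let $c$ run through the coefficients of both operators. Everything below therefore applies to $P^*$ as well.

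Fix an integer $d\ge0$ and let $N=d+m+n+5$. Let $\ell_k$ be the supremum of $1$ and of the numbers $j^{-1}(\jap\nu^N|\nu|^j|\hat c(\nu)|)^{1/j}$, where $1\le j\le k$, $\nu\in\Z^n$ and $\hat c(\nu)$ are the Fourier coefficients. Then $\ell_k$ is nondecreasing. Put
\[
\omega(\tau)=\sup_{k\ge0}\,k\log\frac{\tau}{k\ell_k},
\]
the term $k=0$ being $0$. The function $\omega$ is nondecreasing, grows faster than any multiple of $\log\tau$, and
\begin{equation}\label{coef}
0\le\omega(\tau)\le\tau,\qquad|\hat c(\nu)|\le C\jap\nu^{-N}e^{-\omega(|\nu|)}.
\end{equation}
As $c\in\AM$, $\mu_j^\flat\le\mu_k$ for $j\le k$, and $\mu_k\to\infty$, we have $\limsup\ell_k/\mu_k(\bM)\le\sqrt n\,\sigma$ for some/all $(\bM,\sigma)$. Hence for every $B>0$ and some/all $(\bM,\sigma)$
\begin{equation}\label{omegaM}
e^{-\omega(\tau/B)}\le(Bk\ell_k/\tau)^k\le C(\sigma/\tau)^kM_k,\qquad k\in\Z_+.
\end{equation}
For coefficients in $\G^s$ we have $\ell_k\le Ck^{s-1}$, so $\omega(\tau)\ge c\tau^{1/s}$ for large $\tau$. The monotonicity of $\ell_k$ is used through the inequality
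\begin{equation}\label{concave}
\theta\omega(\tau)\le\omega(2\theta\tau)+\log_+(\theta\tau)+1,\qquad0\le\theta\le1.
\end{equation}
To prove it let $\tau\ge k\ell_k$. If $\theta k\ge1$, then $j=\lceil\theta k\rceil\le\min(k,2\theta k)$ and $\theta k\log(\tau/k\ell_k)\le j\log(2\theta\tau/j\ell_j)$. If $x=\theta k<1$, then $\theta k\log(\tau/k\ell_k)\le x\log(\theta\tau/x)\le\log_+(\theta\tau)+1$.

Given constants $B\ge2A\ge2$ we write
\[
\kappa=\omega\bigl(1/(Bh)\bigr),\qquad\text{so that}\quad h\kappa\le1/B.
\]
We fix a compact set $\cN\subset\R^{2n}$. The constants in the next two statements do not depend on $A$, $B$, $h$ or $u$.

\begin{Lem}\label{expansion}
Let $\rho\in\cN$ and $\sqrt h\le\delta\le1$. Suppose that $|Tu(\rho+\varrho)|\le S$ for $|\varrho|\le2h/\delta$, and that $|Tu(\rho+\varrho)|\le S'\jap\varrho^de^{\kappa\min(1,A|\varrho|)}$ for all $\varrho\in\R^{2n}$. Then at $\rho$
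\[
\bigl|T(h^mPu)-p\,Tu-(p_x-ip_\xi)\cdot(\Phi_\rho u)'(0)\bigr|\le C(\delta^2S+\delta^3S').
\]
\end{Lem}

\begin{proof}
Write $\Phi=\Phi_\rho u$. Integration by parts and Fourier expansion of $c$ give
\[
T\bigl((hD)^\alpha(cu)\bigr)(\rho)=\sum_\nu\hat c(\nu)e^{i\nu x}\bigl(H_\alpha(\partial_\zeta)\Phi\bigr)(i\nu),
\]
where $H_\alpha(z)=(\xi-iz)^\alpha+hR_\alpha(z,\xi,h)$ with a polynomial $R_\alpha$. We claim that
\begin{equation}\label{termwise}
\bigl(H_\alpha(\partial_\zeta)\Phi\bigr)(i\nu)=\xi^\alpha\Phi(0)+(i\nu\,\xi^\alpha-i\partial_\xi\xi^\alpha)\cdot\Phi'(0)
+O\bigl(\delta^2S\jap\nu^2+\delta^3S'\jap\nu^{d+4}e^{\omega(|\nu|)}\bigr).
\end{equation}
By \eqref{shift}, $|\Phi|\le e^2S$ for $|\zeta|\le2/\delta$. Hence $\partial^\beta\Phi=O(\delta^{|\beta|}S)$ for $|\zeta|\le1/\delta$. Since $h\le\delta^2$, Taylor's formula gives \eqref{termwise} for $|\nu|\le1/\delta$.

Let $|\nu|>1/\delta$. The explicit terms on the right are then $O(\delta^2S|\nu|^2)$. By \eqref{concave} with $\theta=\min(1,Ah|\nu|)$, and because $B\ge2A$,
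\[
\kappa\min\bigl(1,Ah(|\nu|+1)\bigr)\le\omega(|\nu|)+\log\jap\nu+2 .
\]
So $|\Phi|\le CS'\jap\nu^{d+1}e^{\omega(|\nu|)}$ for $|\zeta-i\nu|\le1$. By Cauchy's inequalities the left-hand side of \eqref{termwise} obeys the same bound, and $1\le\delta^3|\nu|^3$. This proves the claim. Now sum over $\nu$ using \eqref{coef}. The terms with $|\alpha|<m$ carry an extra factor $h\le\delta^2$.
\end{proof}

Let $q$ be smooth and nonvanishing near $\cN$. We write
\[
qp=a+ib,\qquad X=H_a-\nabla b,
\]
where $a,b$ are real, $H_a=a_\xi\partial_x-a_x\partial_\xi$, and the Euclidean gradient $\nabla b$ is regarded as a vector field on $\R^{2n}$.

\begin{Prop}\label{maximum}
There is $C_1\ge1$ with the following property. Let $C_0\ge0$ and let the real function $W$ satisfy
\begin{equation}\label{W}
|W(\rho)-W(\rho')|\le C_0+\kappa\min(1,A|\rho-\rho'|),\qquad\rho,\rho'\in\R^{2n}.
\end{equation}
Suppose that $e^W\jap\xi^{-d}|Tu|$ attains its maximum over $\R^{2n}$ at $\rho\in\cN$. Let $W_1\le W$ be smooth, with $W_1(\rho)=W(\rho)$, $h|W_1''|\le1$ and
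\[
\delta:=\bigl(h+h^2|\nabla W_1(\rho)|^2\bigr)^{1/2}\le e^{-C_0}.
\]
Then at $\rho$
\[
\bigl(|b+hXW_1|-C_1\delta^2\bigr)|Tu|\le C_1|T(h^mPu)|.
\]
\end{Prop}

\begin{proof}
We may assume $Tu(\rho)\ne0$. For $|\varrho|\le2h/\delta$ we have $W(\rho)-W(\rho+\varrho)\le W_1(\rho)-W_1(\rho+\varrho)\le4$. So Lemma \ref{expansion} applies with $S=C|Tu(\rho)|$ and $S'=Ce^{C_0}|Tu(\rho)|$. The function $e^{W_1}\jap\xi^{-d}|Tu|$ also has a maximum at $\rho$. By \eqref{logder}, therefore,
\[
(\Phi_\rho u)'(0)=\bigl(-h(\partial_x+i\partial_\xi)W_1+O(h)\bigr)Tu.
\]
Hence $T(h^mPu)=(Z_p+O(\delta^2))Tu$, where $Z_p=p+h(iH_p-\nabla p)W_1$. Now $Z_{qp}=qZ_p+O(\delta|p|)$ and $|p|\le|Z_p|+C\delta$. Thus $|Z_{qp}|\le C|Z_p|+C\delta^2$. Finally $\imag Z_{qp}=b+hXW_1$.
\end{proof}

\section{Hypoelliptic operators of principal type}\label{S5}
Let $\rho_0$ be a characteristic point, and number the variables so that $p_{\xi_1}(\rho_0)\ne0$. Write $\xi=(\xi_1,\xi')$. Since $p$ is a polynomial in $\xi$, there is a nonvanishing factor $q$ near $\rho_0$ such that
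\begin{equation}\label{normal}
qp=\xi_1-\lambda(x,\xi'),\qquad a=\xi_1-\real\lambda,\quad b=-\imag\lambda .
\end{equation}
Here $\lambda$ is smooth, and it is analytic and homogeneous of degree one in $\xi'$. There are local coordinates $(t,w,a)$, with $t=x_1$ and $w\in\R^{2n-2}$, in which $H_a=\partial_t$ and $b=b(t,w)$.

Condition $(\mathbf P)$ holds at $\rho_0$ if, near $\rho_0$, no function $b(\cdot,w)$ changes sign. Condition $(\mathbf Q)$ holds if no such function vanishes on an interval. At the antipodal point $b$ is replaced by $-b(x,-\xi')$, so the direction of a sign change is reversed. We use two classical theorems for operators of principal type with smooth coefficients.
\begin{itemize}
\item If $P$ is smooth hypoelliptic, then $P^*$ is locally solvable and $(\mathbf P)$ holds (Moyer and H\"ormander, \cite[Section 26.4]{H4}). Moreover $(\mathbf Q)$ holds; see \cite{T2} and the appendix.
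\item If $(\mathbf P)$ holds over a neighborhood of $x_0$, then for each smooth $f$ and each $J$ the equation $Pv=f$ has a solution of class $\CC^J$ near $x_0$ (Beals and Fefferman \cite{BF}, see also \cite[Section 26.11]{H4}).
\end{itemize}

Our weights are built from the following function. Let $(t,w)$, now with $w\in\R^{2n-1}$, be coordinates centered at $\rho_0$ in which $X=\partial_t$. Let $\cK=\{|t|\le t_1,\ |w|\le r\}$ and suppose that $b>0$ on $\cK\cap\{t\ge t_2\}$, where $0<t_2<t_1$. Choose a smooth nondecreasing $F$ with $F=0$ on $(-\infty,-t_2/2]$ and $F=1$ on $[-t_2/4,\infty)$. Choose a smooth $0\le\chi\le1$ with $\chi=1$ for $t\le t_2$ and $\chi=0$ near $t_1$. Set
\begin{equation}\label{G}
G=\chi(t)\,F\bigl(t-2t_1|w|^2/r^2\bigr)\ \text{ on }\cK,\qquad G=0\ \text{ elsewhere}.
\end{equation}
Then $G$ is smooth, $0\le G\le1$, and $G=1$ near $\rho_0$. Where $t\le t_2$ we have $XG\ge c|\nabla G|$, and where $t\ge t_2$ we have $b\ge c$. Hence there are $c,\tau_0>0$ such that
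\begin{equation}\label{escape}
b+\tau XG\ge c\tau|\nabla G|\qquad\text{on }\cK\cap\{b\ge0\},\quad0\le\tau\le\tau_0.
\end{equation}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ in Theorem \ref{Main}]
The last two implications are clear. Assume (1) and let $\rho_0\notin\WM Pu$. We must show that $\rho_0\notin\WM u$. We may assume that $|\xi_0|=1$, that $u$ has compact support and, by Lemma \ref{periodic}, that the coefficients are periodic. Let $d$ be the order of $u$, so that $\jap\xi^{-d}|Tu|\le Ch^{-d-n}$.

Suppose first that $p(\rho_0)=0$. By $(\mathbf Q)$, $b$ is nonzero at points close to $\rho_0$ on the bicharacteristic of $a$ through $\rho_0$. By continuity and $(\mathbf P)$, $b$ has one sign near $\rho_0$. Replacing $q$ by $-q$ if necessary, we have $b\ge0$. Then $X=H_a$ where $b=0$. By $(\mathbf Q)$ again, the forward integral curve of $X$ from $\rho_0$ contains points arbitrarily close to $\rho_0$ at which $b>0$. So we can construct $G$ as in \eqref{G}, with $\cK$ so small that $TPu$ satisfies \eqref{decay} on $\cK$.

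Extend $t$ to a function in $\CC_0^\infty(\R^{2n})$. We apply Proposition \ref{maximum} with $\cN=\cK$ and
\[
W=W_1=\kappa G+Kt,\qquad K=C_1+2 .
\]
Condition \eqref{W} holds with $A=1+\sup|\nabla G|$ and $C_0=2K\sup|t|$. Take $B$ large and then $h$ small. As $h\kappa\le1/B$, the conditions on $W_1''$ and $\delta$ are satisfied, and \eqref{escape} gives on $\cK$
\[
b+hXW-C_1\delta^2\ge ch\kappa|\nabla G|+Kh-C_1h-2C_1(h\kappa|\nabla G|)^2-O(h^2)\ge h .
\]
If the supremum of $e^W\jap\xi^{-d}|Tu|$ is attained in $\cK$, then $|Tu|\le C_1|TPu|$ at that point. Otherwise it equals the supremum outside $\cK$, where $W\le C_0$. In both cases
\begin{equation}\label{apriori}
\sup_{\{G=1\}}|Tu|\le C\sup_{\cK}|TPu|+Ch^{-d-n}e^{-\kappa}.
\end{equation}
If $p(\rho_0)\ne0$, take $q=i/p$. Then $b=1$ and $X=0$, and \eqref{apriori} follows in the same way from $W=\kappa G$, with any cutoff function $G$ supported near $\rho_0$.

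By \eqref{omegaM}, \eqref{apriori} and Lemma \ref{FBI} we conclude that $\rho_0\notin\WM u$.
\end{proof}

\section{Operators which violate Condition $(\mathbf P)$}\label{S6}
Throughout this section we assume statement (4) of Theorem \ref{Main}. We work with $P^*$, so from now on $q\bar p=a+ib$ and $X=H_a-\nabla b$. We take $d=0$.

\subsection{Solutions of the adjoint equation}
In this subsection the coefficients are periodic and $\cN$ has diameter at most $1$. Fix $R$ with $|\xi|\le R-1$ on $\cN$. Norms and scalar products without index are those of $L^2(\T^n)$. For $\rho_h=(x_h,\xi_h)\in\cN$ let
\[
g(y)=2^{n/2}e^{(i(y-x_h)\xi_h-|y-x_h|^2/2)/h},
\]
and let $\tilde g$ be its periodization. Direct computation gives
\begin{equation}\label{gauss}
|Tg(\rho)|=e^{-|\rho-\rho_h|^2/4h},\qquad\Phi_{\rho_h}g(\zeta)=e^{h\zeta\cdot\zeta/4},\qquad(u,\tilde g)=(4\pi h)^{n/2}Tu(\rho_h).
\end{equation}
Let $\Pi_h$ be the space of trigonometric polynomials with frequencies $|\nu|\le R/h$. Let $\chi$ be a smooth real periodic function which equals $1$ near the projection of $\cN$.

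\begin{Lem}\label{dual}
Suppose that $|(u,\chi\tilde g)|\le E\|h^mP(\chi u)\|+E'\|u\|$ for $u\in\Pi_h$, where $E'\le1\le E$. Then there is $v\in L^2(\T^n)$ with
\[
|Tv|\le Ch^{-n}E\ \text{ on }\R^{2n},\qquad|T(h^mP^*v)-Tg|\le Ch^{-n}E'+CEe^{-c/h}\ \text{ on }\cN.
\]
The constants depend only on $P$, $\cN$, $R$ and $\chi$.
\end{Lem}

\begin{proof}
The Hahn--Banach theorem gives $v$ and $f$ with $\|v\|\le E$ and $\|f\|\le E'$ such that $f_1=\chi(\tilde g-h^mP^*v)-f$ is orthogonal to $\Pi_h$. The $H^{-m}$-norms of $f_1$ and of $f_2=(1-\chi)(\tilde g-h^mP^*v)$ are $O(E)$. On $\cN$ both $Tf_1$ and $Tf_2$ are $O(Ee^{-c/h})$, the first because of its frequencies and the second because of its support. Also $T\tilde g-Tg=O(e^{-c/h})$ on $\cN$. Finally $|Tv|\le Ch^{-n}\|v\|$, and likewise for $f$.
\end{proof}

For a nondecreasing function $\varpi\ge0$ let $\cB$ be the Hilbert space of periodic functions with norm $\|f\|_\cB=\|e^{\varpi(|D|)}f\|$. Let $u\in\Pi_h$. We split $P(\chi u)$ at frequency $2R/h$ and apply Young's inequality to the high part. This gives
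\begin{equation}\label{split}
\|P(\chi u)\|_\cB\le e^{\varpi(2R/h)}\|P(\chi u)\|+C\|u\|\sum_\alpha\sum_{|\nu|>R/h}|\nu|^me^{\varpi(2|\nu|)}|\widehat{c_\alpha\chi}(\nu)|.
\end{equation}
Together with (4), this inequality will provide the hypothesis of Lemma \ref{dual}. The next proposition shows that the resulting $v$ cannot exist if there are suitable weights. We fix a real function $t\in\CC_0^\infty(\R^{2n})$ and put $t_h=t-t(\rho_h)$. The constant $C_1$ is that of Proposition \ref{maximum} for $P^*$.

\begin{Prop}\label{barrier}
There is $\eps_0>0$, independent of $A$ and $B$, such that the following cannot hold along a sequence $h\to0$. There are compact sets $\cK_h\subseteq\cN$, points $\rho_h\to\rho_*$ with $p(\rho_h)=0$ and $Xb(\rho_*)\ge0$, functions $v\in L^2(\T^n)$, and smooth real functions $V_\pm$ on $\R^{2n}$ such that:
\begin{enumerate}
\item[(V1)] $V_\pm$ satisfy \eqref{W} with $C_0=0$, and $h|\nabla V_\pm|+h|V_\pm''|\le\eps_0$.
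\item[(V2)] On $\cK_h\cap\{\pm t_h\ge0\}$ we have $Xt\ge\frac12$, $V_\pm\ge V_\mp$ and $\pm(b+hXV_\pm)\ge2C_1h^2|\nabla V_\pm|^2$.
\item[(V3)] $V_\pm\le1+|\rho-\rho_h|^2/8h$ on $\cK_h$. For each $L$, the ball $|\rho-\rho_h|\le L\sqrt h$ lies in $\cK_h$ for small $h$, and $V_\pm\to0$ uniformly on it.
\item[(V4)] $e^{V_\pm}|Tv|\le1$ outside $\cK_h$, and $e^{V_\pm}|T(h^mP^*v)-Tg|\le h$ on $\cK_h$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: a bound for $Tv$.} Let $\Lambda$ be a large constant, to be fixed at the end, and put
\[
\phi(\tau)=8C_1\tau+\Lambda\arctan\frac{\tau}{\Lambda\sqrt h},\qquad W_\pm=V_\pm\pm\phi(t_h),\qquad W=\max(W_+,W_-).
\]
Then $W$ satisfies \eqref{W} with $C_0=16C_1\sup|t|+\pi\Lambda$. Let $\eps_0=e^{-C_0}/2$. We have $h|W_\pm''|\le\eps_0+C/\Lambda+o(1)$ and $h|\nabla W_\pm|\le\eps_0+o(1)$. So for small $h$ both $W_\pm$ satisfy the size conditions of Proposition \ref{maximum}.

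Outside $\cK_h$ we have $e^W|Tv|\le e^{C_0}$. Suppose that $e^W|Tv|$ attains its supremum at a point of $\cK_h$ where $\pm t_h\ge0$. There $W=W_\pm$. Since $\phi'\ge8C_1$ and $h\phi'\to0$, (V2) yields
\[
|b+hXW_\pm|-C_1\delta^2\ge\tfrac12h\phi'-C_1h-C(h\phi')^2\ge\tfrac14h\phi'\ge\tfrac14\max\Bigl(h,\frac{\sqrt h}{1+t_h^2/h}\Bigr).
\]
By (V3) and \eqref{gauss}, $e^W|Tg|\le C\exp(|t_h|/\sqrt h-|\rho-\rho_h|^2/8h)$ on $\cK_h$, and $|t_h|\le C|\rho-\rho_h|$. Proposition \ref{maximum} and (V4) now show that, for small $h$,
\begin{equation}\label{bound}
e^W|Tv|\le C_2h^{-1/2}\quad\text{on }\R^{2n},
\end{equation}
with $C_2$ independent of $\Lambda$.

\emph{Step 2: rescaling.} Let $\Psi_h(\zeta)=\sqrt h\,\Phi_{\rho_h}v(\zeta/\sqrt h)$. By \eqref{shift}, \eqref{bound} and (V3), a subsequence converges locally uniformly to an entire function $\Psi$ with
\begin{equation}\label{Psi}
|\Psi(\zeta)|\le C_2\exp\Bigl(\tfrac12|\zeta'|^2-\Lambda\arctan\frac{|dt(\rho_*)(\zeta',-\zeta'')|}{\Lambda}\Bigr).
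\end{equation}
For bounded $\zeta$ apply Lemma \ref{expansion} to $P^*$ at $\rho=\rho_h+\sqrt h(\zeta',-\zeta'')$, with $\delta=\sqrt h$. By \eqref{bound}, (V3) and \eqref{W} we can take $S,S'=O(h^{-1/2})$, so the error is $O(\sqrt h)$. Using \eqref{shift} we obtain
\[
\Phi_{\rho_h}(h^mP^*v)(\zeta/\sqrt h)=h^{-1/2}\bar p(\rho)\Psi_h(\zeta)+(\bar p_x-i\bar p_\xi)(\rho)\cdot\bigl(\Psi_h'(\zeta)-\zeta'\Psi_h(\zeta)\bigr)+O(\sqrt h).
\]
The left-hand side tends to $e^{\zeta\cdot\zeta/4}$ by (V3), (V4) and \eqref{gauss}. Also $h^{-1/2}\bar p(\rho)\to\bar p_x\cdot\zeta'-\bar p_\xi\cdot\zeta''$. Put $\pi_x=a_x+ib_x$, $\pi_\xi=a_\xi+ib_\xi$ and $\mathbf e=\pi_\xi+i\pi_x$, all evaluated at $\rho_*$. Multiplying the limit equation by $iq(\rho_*)$ we find
\[
\mathbf e\cdot\Psi'-(\pi_\xi\cdot\zeta)\Psi=iq(\rho_*)e^{\zeta\cdot\zeta/4}.
\]

\emph{Step 3: integration.} For real $\tau$ let $Y(\tau)=e^{-\tau^2\pi_\xi\cdot\mathbf e/2}\Psi(\tau\mathbf e)$. Then
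\[
Y'(\tau)=iq(\rho_*)e^{-\Theta\tau^2/4},\qquad\Theta=\pi_x\cdot\pi_x+\pi_\xi\cdot\pi_\xi .
\]
At $\rho_*$ we have $Xt\ge\frac12$ and $\real\Theta=|H_a|^2-|\nabla b|^2=|X|^2+2Xb>0$. Therefore
\[
\Bigl|\int_\R Y'\,d\tau\Bigr|=|q(\rho_*)|\,|4\pi/\Theta|^{1/2}\ge c_0,
\]
where $c_0>0$ depends only on $q$, $p$ and $\cN$. On the other hand,
\[
(\real\mathbf e,-\imag\mathbf e)=X(\rho_*),\qquad|\real\mathbf e|^2-\real(\pi_\xi\cdot\mathbf e)=-Xb(\rho_*)\le0 .
\]
So \eqref{Psi} gives $\limsup_{|\tau|\to\infty}|Y(\tau)|\le C_2e^{-\pi\Lambda/2}$. This is a contradiction once $\Lambda$ is fixed with $2C_2e^{-\pi\Lambda/2}<c_0$.
\end{proof}

\subsection{Sign changes of finite order}
We return to the given operator and use the form \eqref{normal} for $\bar p$. A zero of $b(\cdot,w)$ is called \emph{rising} if it has finite odd order and the first nonzero derivative is positive.

\begin{Prop}\label{finite}
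There are no rising zeros.
\end{Prop}

\begin{proof}
Otherwise choose one of minimal order $k$, and let $\rho_0$ be the corresponding point with $a=0$. For nearby $w$ the function $b(\cdot,w)$ has at most $k$ zeros near this point, counted with multiplicity, and one of them is rising. By minimality it has order $k$. So it is the only zero, and it is the smooth solution $t=t_0(w)$ of $\partial_t^{k-1}b=0$. Thus $b$ is a positive multiple of $f^k$, where $f=t-t_0(w)$ and $H_af=1$.

We regard $a,b,f$ as functions on the cotangent bundle. We want coordinates in which the coefficients are periodic and
\begin{equation}\label{good}
Xf(\rho_0)>0,\qquad Xb(\rho_0)\ge0 .
\end{equation}
If $k\ge3$, then $\nabla b(\rho_0)=0$ and Lemma \ref{periodic} suffices. Let $k=1$. A change of variables which adds quadratic terms to the identity replaces $b_x(\rho_0)$ by $b_x-Sb_\xi$, where $S$ is an arbitrary real symmetric matrix. So we can arrange that $b_x=0$ or $b_\xi=0$ at $\rho_0$. The substitution of Lemma \ref{periodic} has no quadratic terms and preserves this. Along the ray through $\rho_0$, $H_ab>0$ is homogeneous of degree $1$, while $|\nabla b|^2$ is homogeneous of degree $0$ or $2$. Moving $\rho_0$ along the ray we achieve $Xb=H_ab-|\nabla b|^2>0$, and \eqref{good} follows.

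By \eqref{good} there are new coordinates $(t,w)$ centered at $\rho_0$ with $X=\partial_t$ and $\operatorname{sgn}b=\operatorname{sgn}t$. Extend $t$ to $\R^{2n}$, take $G$ and $\cK$ as in \eqref{G}, and put
\[
\cN=\cK_h=\cK,\qquad\rho_h=\rho_0,\qquad V_\pm=\kappa\bigl(G(\pm t,w)-1\bigr).
\]
For large $B$, (V1)--(V3) follow from $h\kappa\le1/B$, \eqref{escape} and the mirror image of \eqref{escape}.

To obtain $v$, take $\chi=1$ and $\varpi(\tau)=\omega(\tau/(2RB))$. Then $\cB\subseteq\EM$ by \eqref{omegaM}. By (4), every element of the Banach space $\{u\in L^2(\T^n):Pu\in\cB\}$ is smooth near $x_0$, and so satisfies $Tu(\rho_0)=O(h^\infty)$. The uniform boundedness principle gives
\[
|(u,\tilde g)|\le Ch^{m+n+2}\bigl(\|Pu\|_\cB+\|u\|\bigr).
\]
The sum in \eqref{split} is bounded, by \eqref{coef}, and $\varpi(2R/h)=\kappa$. So Lemma \ref{dual} applies with $E=Ch^{n+2}e^\kappa$ and $E'=Ch^{n+2}$. If $B$ is large and $h$ is small, we get $|Tv|\le e^\kappa$ everywhere and $|T(h^mP^*v)-Tg|\le h$ on $\cK$. This is (V4), contradicting Proposition \ref{barrier}.
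\end{proof}

Consequently, in the coordinates following \eqref{normal}:
\begin{equation}\label{infinite}
\text{if $t'<t''$ and $b(t',w)<0<b(t'',w)$, then $b(\cdot,w)$ has a zero of infinite order in $(t',t'')$.}
\end{equation}
Indeed, take $\inf\{t>t':b(t,w)>0\}$. This zero lies in the closure of $\{b>0\}$.

\subsection{Sign changes of infinite order}
\begin{Lem}\label{tube}
Let $b$ satisfy \eqref{infinite} and suppose that $b(t',w)<0<b(t'',w)$ for all $w$ in a closed ball $B_0$, where $t'<t''$. Let $\gamma>0$. For all small $\eta>0$ there is a segment $[t_-,t_+]\times\{w_0\}\subset[t',t'']\times B_0$ such that $\pm b(t_\pm,w_0)\ge\eta/2$, and $|\partial^\beta b|\le\eta^{1-\gamma}$ for $|\beta|\le2$ within distance $\eta^\gamma$ of the segment.
\end{Lem}

\begin{proof}
Fix an integer $L>\max(2,6/\gamma)$ and let $J=L^2$. For $w\in B_0$ let $t_+$ be the first point with $b(t_+,w)=\eta$, and let $t_-$ be the last point before it with $b(t_-,w)=-\eta$. Between them $|b|\le\eta$, and there is a zero of infinite order. By Taylor's formula $t_+-t_-\ge2\eta^{1/J}$ for small $\eta$, uniformly in $w$. On each subinterval of length $\eta^{1/J}$ the Taylor polynomial of $b(\cdot,w)$ of degree $J-1$ is $O(\eta)$. Hence $|\partial_tb|\le C\eta^{1-1/J}$ on $[t_-,t_+]$. We may therefore move $t_\pm$ inward to the grid $\eta^{2/J}\Z$ and retain
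\begin{equation}\label{closed}
\pm b(t_\pm,w)\ge\eta/2,\qquad|b(\cdot,w)|\le\eta\ \text{ on }[t_-,t_+],\qquad t_+-t_-\ge\eta^{1/L}.
\end{equation}
There are $O(\eta^{-4/J})$ possible pairs $(t_-,t_+)$. Let $B'\subset B_0$ be a closed ball of radius $\eta^{1/L}$. For one of the pairs, the closed set $Z$ of all $w\in B'$ satisfying \eqref{closed} has measure $|Z|\ge c\eta^{4/J}|B'|$.

For $t\in[t_-,t_+]$, the function $b(t,\cdot)$ differs on $B'$ by $O(\eta)$ from a polynomial $Q$ of degree less than $L$. The Remez inequality \cite{BG} states that $\sup_{B'}|Q|\le C(|B'|/|Z|)^L\sup_Z|Q|$. It gives $|b|\le C\eta^{1-4/L}$ on $[t_-,t_+]\times B'$.

Choose $w_0\in Z$. At any point of the segment, the Taylor polynomial of $b$ in $(t,w)$ of degree $L-1$ is $O(\eta^{1-4/L})$ on a cylinder of length and radius $\eta^{1/L}$ containing that point. By rescaling and equivalence of norms on polynomials, the derivatives of $b$ of order at most $2$ are $O(\eta^{1-6/L})$ within distance $\eta^{1/L}$ of the point.
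\end{proof}

\begin{Prop}\label{gevrey}
If \textup{(c)} holds near $x_0$, then $(\mathbf P)$ holds at all characteristic points over $x_0$.
\end{Prop}

\begin{proof}
Suppose that $(\mathbf P)$ fails at $\rho_0$. Passing to the antipodal point if necessary, we may assume that $b$ changes sign from $-$ to $+$ in every neighborhood of $\rho_0$. The substitution of Lemma \ref{periodic} acts on each variable separately, and changes $a$ and $b$ only by a common positive factor. So we may assume that the coefficients are periodic and in $\G^s$.

Let $\varpi(\tau)=\tau^{1/s'}$, so that $\cB\subseteq\G^{s'}\subseteq\EM$. By (4) and the closed graph theorem, $\|\nabla u\|\le C(\|Pu\|_\cB+\|u\|)$ for all $u\in L^2(\T^n)$ with $Pu\in\cB$ and support in a fixed small ball around $x_0$. By Poincar\'e's inequality, $\|u\|\le C\|Pu\|_\cB$ if the support lies in a sufficiently small ball. Choose $\chi\in\G^s$ supported in that ball and equal to $1$ near $x_0$. Let $\cN$ be a small compact neighborhood of $\rho_0$. Since $|(u,\chi\tilde g)|\le C\|\chi u\|$, \eqref{split} and Lemma \ref{dual} provide, for any choice of $\rho_h\in\cN$ and small $h$, a function $v$ with
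\begin{equation}\label{vgev}
|Tv|\le e^{Ch^{-1/s'}}\ \text{ on }\R^{2n},\qquad|T(h^mP^*v)-Tg|\le e^{-ch^{-1/s}}\ \text{ on }\cN .
\end{equation}

Choose $\vartheta$ and $0<\gamma<1/16$ with $1/s'<\vartheta-\gamma$ and $\vartheta+8\gamma<1/s$. Put $\eta=h^{1-\vartheta}$ and $\eps=\eta^\gamma\ge h^\gamma$. We use the coordinates $(t,w,a)$ following \eqref{normal}, and apply Lemma \ref{tube} to a fixed cylinder $[t',t'']\times B_0$ whose copy in $\{a=0\}$ lies in the interior of $\cN$. Then $\pm b(t,w_0)\ge\eta/4$ for $|t-t_\pm|\le\eps/4$.

Let $t_0$ minimize a primitive of $b(\cdot,w_0)$ on $[t_-,t_+]$. Then $b(t_0,w_0)=0$ and $|t_0-t_\pm|>\eps/4$. Let $\rho_h$ be the point $(t_0,w_0,0)$, so that $p(\rho_h)=0$. We translate the coordinates so that $\rho_h$ is the origin; thus $t$ now denotes $t_h$. Write $z=(w,a)$. The function $I(t)=\int_0^tb(\tau,0)\,d\tau$ is nonnegative on $[t_-,t_+]$. It is at least $\eta\eps/16$ on $[t_--\eps^2,t_-]\cup[t_+,t_++\eps^2]$. Define
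\begin{gather*}
\cK_h=\{t_-\le t\le t_+,\ |z|\le\eps^2\},\qquad\cK_h'=\{t_--\eps^2\le t\le t_++\eps^2,\ |z|\le2\eps^2\},\\
\psi=-\int_0^tb(\tau,w)\,d\tau-\eta\eps^{-4}|z|^2,\qquad\psi_\pm=\psi\pm\eta^{3/2}tr,\qquad r=(h+t^2+|z|^2)^{1/2}.
\end{gather*}
On $\cK_h'$ we have $\psi\le-I(t)+\eta|z|/\eps-\eta\eps^{-4}|z|^2$. Hence $\psi_\pm\le-\eta\eps/30$ on $\cK_h'\setminus\cK_h$ for small $h$. The $\CC^2$-norms of $\psi_\pm$ on $\cK_h'$ are $O(\eta\eps^{-4})$. Let $0\le\chi_h\le1$ be supported in $\cK_h'$ and equal to $1$ near $\cK_h$, with $\partial^\beta\chi_h=O(\eps^{-2|\beta|})$. Put
\[
hV_\pm=\chi_h\psi_\pm-(1-\chi_h)\eta\eps .
\]
Then
\begin{equation}\label{Vsize}
\|V_\pm\|_{\CC^2}\le C\eta\eps^{-8}/h\le Ch^{-\vartheta-8\gamma},\qquad V_\pm\le-h^{\gamma-\vartheta}/30\ \text{ outside }\cK_h .
\end{equation}
Take $A=1$ and $B=2$. Since $\kappa\ge ch^{-1/s}$, (V1) holds for small $h$. (V4) follows from \eqref{vgev} and \eqref{Vsize}.

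Both $\psi$ and $\nabla\psi$ vanish at $\rho_h$. So on $\cK_h$ we have $|\psi_\pm|\le C\eta\eps^{-4}r^2$ and $|\nabla\psi_\pm|\le C\eta\eps^{-4}r$. As $\eps^2/\sqrt h\to\infty$, this gives (V3). Moreover $b+H_a\psi=0$, $\partial_t(tr)\ge r$ and $|\nabla b|\le C\eta/\eps$ on $\cK_h$. Therefore $Xt\ge\frac12$ and, since $\gamma<1/16$,
\[
\pm(b+X\psi_\pm)\ge\eta^{3/2}r-C\eta^2\eps^{-5}r\ge2C_1|\nabla\psi_\pm|^2 .
\]
This is (V2). Finally $\nabla b=0$ at every limit point $\rho_*$ of $\rho_h$. We have contradicted Proposition \ref{barrier}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
On an open set over which $(\mathbf P)$ holds, (4) implies (1). Indeed, let $Pu$ be smooth. Near any point, and for any $J$, there is $v\in\CC^J$ with $P(u-v)=0$. By (4), $u-v$ is smooth. This settles (d), and by Proposition \ref{gevrey} also (c).

Suppose now that $(\mathbf P)$ fails at $\rho_0$. As before we may assume that $b$ changes sign from $-$ to $+$ in every neighborhood of $\rho_0$. For a smooth $f(t,w)$, apply Sard's theorem to the projection of the hypersurface $\{f=0,\ df\ne0\}$ to the $w$-space. It shows that for almost every $w$ the equations $f=\partial_tf=0$ imply $df=0$. Applying this to all derivatives of $b$, we see by induction that for almost every $w$ a zero of infinite order of $b(\cdot,w)$ is a point where $b$ is flat in all variables. Since sign changes persist under small changes of $w$, \eqref{infinite} yields points $(\hat x,\hat\xi')$ arbitrarily close to $(x_0,\xi_0')$ which lie in the closure of $\{b>0\}$ and at which $b$ is flat.

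By analyticity in $\xi'$, $b(\hat x,\cdot)$ vanishes identically. Then $\xi_1=\lambda(\hat x,\xi')$ is a real hypersurface of zeros of $p(\hat x,\cdot)$, which is impossible under (b). It also follows that $x_0$ lies on the boundary of the closed set $\{x:b(x,\cdot)\equiv0\}$. Locally in $x$, finitely many conic product charts \eqref{normal} cover the characteristic set. So $(\mathbf P)$ holds over the complement of a closed nowhere dense set. This proves the assertion about the dense open subset.

Finally assume (a). Let $\mathcal R$ be the ring of germs at $(\hat x,\hat\xi')$ of polynomials in $\xi'$ with coefficients in the quasianalytic algebra. A nonzero element of $\mathcal R$ is not flat at this point, nor at nearby points, so it is not a zero divisor among smooth germs. The germs $\lambda$ and $\bar\lambda$ are roots of $\bar p$ and $p$, hence algebraic over the domain $\mathcal R$. So is $b$. We thus have a relation
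\[
b^j(f_0+f_1b+\dots+f_kb^k)=0,\qquad f_0,\dots,f_k\in\mathcal R,\quad f_0\ne0 .
\]
The bracket vanishes on the open set $\{b>0\}$, and is therefore flat at $(\hat x,\hat\xi')$. Since $b$ is flat there, so is $f_0$, a contradiction. Hence $(\mathbf P)$ holds under (a) as well.
\end{proof}

\appendix
\section{The necessity of Condition $(\mathbf Q)$}
The following statement is classical, cf.\ \cite{T2}. We include a proof for the form of $(\mathbf Q)$ used above.

\begin{Prop}
A smooth hypoelliptic operator of principal type with smooth coefficients satisfies $(\mathbf Q)$.
\end{Prop}

\begin{proof}
We know that $(\mathbf P)$ holds. By the closed graph theorem, for any neighborhood $U$ of a point $x_0$ there are $J$ and a compact $K\subset U$ with
\[
|\nabla u(x_0)|\le C\bigl(\sup_K|u|+\|Pu\|_{\CC^J(K)}\bigr),\qquad u\in\CC^\infty(U).
\]
This excludes asymptotic solutions $e^{i\tau\varphi}\sum_j\tau^{-j}A_j$, $\tau\to\infty$, of $Pu=0$ with $\imag\varphi\ge0$, $\varphi(x_0)=0$, $d\varphi(x_0)\ne0$ and $A_0(x_0)\ne0$. Suppose that $b$, as in \eqref{normal}, vanishes on an arc of a null bicharacteristic of $a$. Write its projection as $x'=y(x_1)$.

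If $db=0$ on the arc, we solve $\partial_1\varphi=\lambda(x,\partial_{x'}\varphi)$ and the transport equations as formal power series in $x'-y(x_1)$, starting from $\xi_0'\cdot(x'-x_0')+i|x'-x_0'|^2$. The coefficients satisfy ordinary differential equations in $x_1$. The terms of $\varphi$ of order $0$ and $1$ are real, because $\lambda$ and $d\lambda$ are real on the arc. The imaginary part of the Hessian in $x'$ stays positive near $x_0$. This Gaussian beam is an excluded solution.

Otherwise $\Sigma=\{a=b=0\}$ is a manifold of codimension two near some point of the arc, and $H_ab=0$ on $\Sigma$ by $(\mathbf P)$. Suppose that $b_{\xi'}\ne0$ somewhere on $\Sigma$. Then Hamilton--Jacobi theory gives a real $\varphi$ with $(x,d\varphi)\in\Sigma$. The fields $H_a,H_b$ project from the graph of $d\varphi$ to a foliation by surfaces. The transport equations are elliptic along its leaves, hence locally solvable with $A_0\ne0$. Again we obtain an excluded solution.

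There remains the case that $b_{\xi'}=0$ on $\Sigma$. Then $\{b=0\}$ is locally defined by a function of $x$, which we take as a new coordinate $x_n$. Since $\Sigma$ is involutive, it is invariant under $\partial_{\xi_n}$. Because $p$ is a homogeneous polynomial in $\xi$, it follows that $p(x,e_n+\tau\xi)=0$ for all $\tau$ and $(x,\xi)\in\Sigma$. Thus on $x_n=0$ we have $p(x,e_n)=0$, and $p_\xi(x,e_n)\ne0$ annihilates a real hypersurface of vectors $\xi$. So $L=p_\xi(x,e_n)\cdot\partial_x$ is a nonzero multiple of a real vector field, tangent to $x_n=0$. For $k\ge m$ and $A$ independent of $x_n$,
\[
P(x_n^kA)=x_n^{k-m+1}(\gamma_kL+r_k)A+O(x_n^{k-m+2}),
\]
with constants $\gamma_k\ne0$ and smooth $r_k$. Solving ordinary differential equations along $L$ and using Borel's theorem, we find a smooth $u\sim\sum_{k\ge m}x_n^kA_k$ with $A_m\ne0$ and $Pu$ flat on $x_n=0$. The product of $u$ with the Heaviside function of $x_n$ is not smooth, but its image under $P$ is. This contradicts hypoellipticity.
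\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} R.~Beals and C.~Fefferman. On local solvability of linear partial differential equations. \emph{Ann. of Math.} 97 (1973), 482--498.
\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.} 7 (1973), 345--356.
\bibitem{CF} P.~D. Cordaro and S.~F\"urd\"os. The Metivier inequality and ultradifferentiable hypoellipticity. \emph{Math. Nachr.} 297 (2024), 2517--2531.
\bibitem{F} S.~F\"urd\"os. Hypoellipticity of analytic differential operators in general ultradifferentiable classes. arXiv preprint, November 2025.
\bibitem{FNRS} S.~F\"urd\"os, D.~N. Nenning, A.~Rainer and G.~Schindl. Almost analytic extensions of ultradifferentiable functions with applications to microlocal analysis. \emph{J. Math. Anal. Appl.} 481 (2020), 123451.
\bibitem{HLSZ} M.~Hitrik, R.~Lascar, J.~Sj\"ostrand and M.~Zerzeri. Semiclassical Gevrey operators in the complex domain. arXiv:2009.09125.
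\bibitem{H1} L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. Second edition, Springer, 1990.
\bibitem{H4} L.~H\"ormander. \emph{The analysis of linear partial differential operators IV}. Springer, 1985.
\bibitem{KW} K.~Kajitani and S.~Wakabayashi. Microhyperbolic operators in Gevrey classes. \emph{Publ. RIMS} 25 (1989), 169--221.
\bibitem{KK} M.~Kashiwara and T.~Kawai. Micro-hyperbolic pseudo-differential operators I. \emph{J. Math. Soc. Japan} 27 (1975), 359--404.
\bibitem{LL} B.~Lascar and N.~Lerner. Propagation des singularit\'es Gevrey pour des \'equations de type principal satisfaisant la condition (P). \emph{Osaka J. Math.} 39 (2002), 511--521.
\bibitem{Ma} A.~Martinez. \emph{An introduction to semiclassical and microlocal analysis}. Springer, 2002.
\bibitem{Me} G.~M\'etivier. Une classe d'op\'erateurs non hypoelliptiques analytiques. \emph{Indiana Univ. Math. J.} 29 (1980), 823--860.
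\bibitem{NT} L.~Nirenberg and F.~Treves. On local solvability of linear partial differential equations I, II. \emph{Comm. Pure Appl. Math.} 23 (1970), 1--38 and 459--509.
\bibitem{RS1} A.~Rainer and G.~Schindl. Composition in ultradifferentiable classes. \emph{Studia Math.} 224 (2014), 97--131.
\bibitem{RS2} A.~Rainer and G.~Schindl. Equivalence of stability properties for ultradifferentiable function classes. \emph{RACSAM} 110 (2016), 17--32; arXiv:1407.6673.
\bibitem{Sj} J.~Sj\"ostrand. Singularit\'es analytiques microlocales. \emph{Ast\'erisque} 95 (1982).
\bibitem{T1} F.~Treves. Analytic-hypoelliptic partial differential equations of principal type. \emph{Comm. Pure Appl. Math.} 24 (1971), 537--570.
\bibitem{T2} F.~Treves. Hypoelliptic partial differential equations of principal type. Sufficient conditions and necessary conditions. \emph{Comm. Pure Appl. Math.} 24 (1971), 631--670.
\end{thebibliography}
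\end{document}
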